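# Zero sound in a two-dimensional dipolar Fermi gas beyond the leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the ratio of the zero sound velocity to the Fermi velocity in a 2D single-component gas of fermionic dipoles through fifth order in the coupling $\lambda=p_Fr_*$. Only the $\lambda^4$ term was known. The new term is obtained in closed form for any tilt of the dipoles and any direction of propagation. It contains a contribution $\lambda^5\ln\lambda$ that is independent of short-range physics and makes the ratio anisotropic at every nonzero tilt. We also calculate the collisional damping rate, including the constant under its logarithm. The leading coefficient is three times smaller than the one obtained previously.

## I. Introduction

Zero sound in a 2D gas of identical fermionic dipoles is a sensitive probe of correlations. At weak coupling the mode is built from quasiparticles that move almost along its wave vector, and the first-order interaction between such quasiparticles vanishes. The Fermi liquid parameters and collective modes of this gas were studied at the Hartree-Fock level in Refs. [1,2]. Lu and Shlyapnikov [3] showed that second-order effects produce an undamped mode for dipoles perpendicular to the plane.

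Lu, Matveenko and Shlyapnikov [4] extended this result to dipoles tilted by an angle $\theta_0$ from the normal. For the ratio of the sound and Fermi velocities they found

$$s_0=1+2H^2\lambda^4,\qquad H=P_2^2(\cos\theta_0)+\tfrac18\sin^4\theta_0, \tag{1}$$

independently of the direction of propagation. Here $\lambda=p_Fr_*$ and $r_*=md^2/\hbar^2$, with $m$ the particle mass and $d$ the dipole moment. They also calculated the damping of the mode.

Related work includes an approximate treatment of zero sound at strong coupling for $\theta_0=0$ [5], a numerical evaluation of the second-order self-energy for tilted dipoles [6], and a study of odd-parity relaxation [7]. Higher-order corrections to zero sound have been calculated for the 3D two-component gas with contact interaction [8]. To our knowledge, no correction to Eq. (1) has been obtained.

A direct extension of Refs. [3,4] would require the interaction function of quasiparticles to third order. We avoid this by using the forward-scattering sum rule [9], which Mermin [10] applied to the existence of zero sound. The next term of $s_0$ is then fixed by second-order quantities. For perpendicular dipoles with a pure $1/r^3$ repulsion we obtain

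$$s_0-1\simeq 2\lambda^4\left[1-\frac{12}{\pi}\lambda\ln(12.28\,\lambda)\right]. \tag{2}$$

The general result is given by Eqs. (29)–(31).

Section II formulates the problem in terms of the forward-scattering amplitude, and Section III gives this amplitude to second order. The velocity is derived in Section IV and the damping rate in Section V. Section VI discusses the range of validity.

## II. General relations. Pauli sum rule

We work within Landau theory of the normal state. We put $\hbar=m=\sqrt{4\pi n}=1$, where $n$ is the density, and measure interaction functions in units of $2\pi\hbar^2/m$. For dipoles tilted in the $x,z$-plane, the Fourier transform of the potential obeys $U(0)-U(\mathbf q)=2\pi\lambda u(\mathbf q)$, with

$$u(\mathbf q)=q\,(P-S\cos2\phi_q),\qquad P=P_2(\cos\theta_0),\qquad S=\tfrac12\sin^2\theta_0 . \tag{3}$$

In this notation $H=P^2+S^2/2$, which is always positive. To first order, the Fermi momentum and the radial Fermi velocity are [2,4]

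$$p_F=1+e_1\cos2\phi,\qquad v_F=\bar v\left(1-\tfrac34e_1\cos2\phi\right),\qquad e_1=\frac{16\lambda S}{15\pi},\qquad \bar v=1+\frac{4\lambda P}{3\pi}. \tag{4}$$

Consider a mode $\omega=v_0k$ propagating at an angle $\phi_k$ to the $x$ axis. Let $v_k$ be the projection of the quasiparticle velocity on $\mathbf k$. The collisionless kinetic equation for the distortion $\nu$ of the Fermi surface is $v_0\nu=v_k(1+F)\nu$. The interaction function $F$ acts on the Fermi line with the measure $d\mu=dl/2\pi|\mathbf v|$. In terms of $\zeta=(1+F)\nu$ and $A=F(1+F)^{-1}$, the equation becomes

$$(v_0-v_k)\zeta=v_0A\zeta . \tag{5}$$

The kernel $A$ is the static limit of the forward-scattering amplitude. The amplitude changes sign when the direct and exchange momentum transfers are interchanged. For identical fermions this gives the sum rule [9,10]

$$A(\mathbf p,\mathbf p')\to0\quad\text{for}\quad\mathbf p'\to\mathbf p . \tag{6}$$

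We verify Eq. (6) through second order below. Beyond second order we take it as an established result of Fermi liquid theory, and it is the only information about these orders that we need.

The edge of the particle-hole continuum is $\omega=v_*k$, where $v_*=\max v_k$. It equals $v_F(\phi_k)$ up to terms of order $\lambda^2$. We define

$$s_0=v_0/v_*,\qquad \kappa=\sqrt{s_0^2-1},$$

with the exact $v_*$. We parametrize the Fermi line by $v_k=v_*\cos\chi$ and write $d\mu=\rho(\chi)d\chi/2\pi$. With $w=\sqrt\rho\,\zeta$ and $\mathcal A=\sqrt\rho\,A\sqrt\rho$, Eq. (5) takes the form

$$(G^{-1}-\mathcal A)w=0,\qquad G(\chi)=\frac{s_0}{s_0-\cos\chi}. \tag{7}$$

Angular brackets will denote angular averages.

## III. Interaction function of quasiparticles

Varying the second-order energy [3,4] twice with respect to the occupation numbers $n(\mathbf p)$ gives $F=\lambda u(\mathbf q)+\lambda^2(F_{ph}+F_{pp})$, where $\mathbf q=\mathbf p-\mathbf p'$ and

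$$F_{ph}=\int\frac{d^2w}{2\pi}\,[u(\mathbf q)-u(\mathbf w)]^2\,\frac{n(\mathbf p'+\mathbf w)-n(\mathbf p+\mathbf w)}{\mathbf q\cdot\mathbf w}, \tag{8}$$

$$F_{pp}=\mathrm{P}\!\!\int\frac{d^2z}{2\pi}\,[u(\mathbf z-\mathbf p)-u(\mathbf z-\mathbf p')]^2\,\frac{n(\mathbf z)-1/2}{(\mathbf z-\mathbf p)\cdot(\mathbf z-\mathbf p')}. \tag{9}$$

Hence $A=\lambda u+\lambda^2A_2+\dots$, with

$$A_2=F_{ph}+F_{pp}-u*u, \tag{10}$$

where the star denotes convolution on the Fermi circle. The deformation (4) can be neglected in $A_2$.

Let $\mathbf p$ and $\mathbf p'$ have polar angles $\phi$ and $\phi+2\beta$. We use the abbreviations

$$c=\sin\beta,\quad C=\cos\beta,\quad \delta=\frac\pi2-\beta,\quad L=\operatorname{artanh}c,\quad \ell=\frac{C^2L}{c},\quad \vartheta=2\phi+2\beta .$$

The chord joining $\mathbf p$ and $\mathbf p'$ has length $2c$. A vector $\mathbf w$ at an angle $x$ to the chord has $u(\mathbf w)=w[P+S\cos(2x+\vartheta)]$. Each term of Eq. (10) can be written as

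$$X=P^2X_0+2PS\cos\vartheta\,X_1+\tfrac12S^2X_2+\tfrac12S^2\cos2\vartheta\,X_3 . \tag{11}$$

The components $X_i(\beta)$ are symmetric under $\beta\to\pi-\beta$, and we list them for $\beta\le\pi/2$.

### A. Particle-hole terms

In Eq. (8) we use polar coordinates with a signed radius $r$ and $0<x<\pi$. The occupation numbers restrict $r$ to the interval between $2\sin(x-\beta)$ and $2\sin(x+\beta)$, and the length of this interval cancels the denominator. Denoting the mean over the interval by a bar, we have

$$F_{ph}=\int_0^\pi\frac{dx}{\pi}\,\overline{\big\{u(\mathbf q)-|r|[P+S\cos(2x+\vartheta)]\big\}^2}.$$

Here $\overline{r^2}=4C^2\sin^2x+\frac43c^2\cos^2x$. The mean $\overline{|r|}$ equals $2C\sin x$ for $\beta<x<\pi-\beta$, and $(C^2\sin^2x+c^2\cos^2x)/(c|\cos x|)$ otherwise. Its averages over $x$ with the weights $1$ and $\cos2x$ are $\frac2\pi(1+\ell)$ and $\frac2\pi(\frac13-\ell)$. Therefore

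$$\begin{aligned}
F_{ph,0}&=2+\tfrac83c^2-\tfrac{8}{\pi}c(1+\ell), & F_{ph,1}&=-1+\tfrac{16}3c^2-\tfrac{16}{3\pi}c,\\
F_{ph,2}&=2+\tfrac83c^2-\tfrac{8}{\pi}c(\tfrac13-\ell), & F_{ph,3}&=4c^2-\tfrac{8}{\pi}c(\tfrac13-\ell).
\end{aligned} \tag{12}$$

The convolution is

$$u*u=\int_0^{2\pi}\frac{dy}{\pi}\,|C-\cos y|\,[P+S\cos(y+\vartheta-\beta)]\,[P+S\cos(y+\vartheta+\beta)],$$

and its four components are

$$(u*u)_i=\frac2\pi\Big(2(c+\delta C),\ -C(\delta+cC),\ 2(c+\delta C)\cos2\beta,\ \tfrac23c^3\Big). \tag{13}$$

### B. Particle-particle term

We regard vectors as complex numbers, with the real axis along the chord. Bipolar coordinates are introduced by $(z-p')/(z-p)=e^{-\tau+i\sigma}$, and the Fermi sea is then the strip $\beta<\sigma<\pi+\beta$. With $\Delta=\cosh\tau-\cos\sigma$,

$$\frac{d^2z}{(\mathbf z-\mathbf p)\cdot(\mathbf z-\mathbf p')}=\frac{d\sigma\,d\tau}{2\Delta\cos\sigma},$$

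$$[u(\mathbf z-\mathbf p)-u(\mathbf z-\mathbf p')]^2=\frac{8c^2}{\Delta}\Big[P\sinh\frac\tau2+S\,\mathrm{Re}(e^{i\vartheta}Z)\Big]^2,$$

where

$$Z=\sinh\Big(\frac\tau2-i\sigma\Big)\,\frac{\sinh[(\tau+i\sigma)/2]}{\sinh[(\tau-i\sigma)/2]}.$$

After dropping terms odd in $\tau$, the components (11) involve the integrals

$$j_i(\sigma)=\int_{-\infty}^\infty\frac{d\tau}{\Delta^{2}}\Big(\sinh^2\frac\tau2,\ \sinh\frac\tau2\,\mathrm{Re}Z,\ |Z|^2,\ \mathrm{Re}Z^2\Big).$$

The integrands are rational in $e^\tau$. With $g=(\pi-\sigma)/\sin\sigma$ and $0<\sigma<\pi$, they give

$$j_0=\frac{g-1}{1+\cos\sigma},\quad j_1=g-\frac{1+j_0}2,\quad j_2=j_0+2+2g\cos\sigma,\quad j_3=-\frac{1+2\cos\sigma}{3}. \tag{14}$$

The $j_i$ are even in $\sigma$. Let $F_{vac}$ denote Eq. (9) at $n(\mathbf z)=0$. Folding the $\sigma$ integral, we obtain

$$\begin{aligned}
F_{pp,i}&=-\frac{2c^2}\pi\int_{\sigma_0}^\beta\frac{j_i(\sigma)+j_i(\pi-\sigma)}{\cos\sigma}\,d\sigma,\\
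F_{vac,i}&=-\frac{2c^2}\pi\int_{\sigma_0}^{\pi/2}\frac{j_i(\sigma)-j_i(\pi-\sigma)}{\cos\sigma}\,d\sigma,
\end{aligned} \tag{15}$$

where $\sigma_0\to0$ regulates large momenta. The difference is finite and can be written as $F_{pp,i}-F_{vac,i}=-2c^2Y_i/\pi$. With $\Psi=\int_0^\beta\sigma\,d\sigma/\sin\sigma$,

$$\begin{aligned}
Y_0&=\pi\Big[\ln\tan\beta-\tfrac12\ln\tan\tfrac\beta2-\frac1{2+2C}\Big]+\frac{c-\beta C}{c^2}+\Psi-2L,\\
Y_1&=\pi\ln\tan\beta-L-\tfrac12Y_0,\\
Y_2&=Y_0+2\pi\ln\tan\tfrac\beta2-4\Psi+4L,\\
Y_3&=\tfrac23(\pi-L).
\end{aligned} \tag{16}$$

The quantity $F_{vac}$ is the second-order part of the real two-body forward amplitude at relative momentum $c$. For $\sigma\to0$ we have $j_i\simeq(\pi/2\sigma)(1,\frac32,5,0)$. Thus $F_{vac}$ contains a logarithm with the coefficient

$$W=P^2+3PS\cos\vartheta+\tfrac52S^2 .$$

The logarithm is cut off at momenta of order $1/r_*$. At this order, short distances add only a $p$-wave term, which is a quadratic form in $\mathbf q$. The coefficient of $\cos2\vartheta$ is therefore universal.

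To find this coefficient, note that $\sigma>\sigma_0$ corresponds to $|z|<2c|\sin x|/\sigma_0$ at large $|z|$. Passing to an isotropic cutoff adds $2c^2\langle(\partial_\parallel u)^2\ln|2\sin x|\rangle$, where the derivative along the chord is

$$\partial_\parallel u=P\cos x+\tfrac12S[3\cos(x+\vartheta)-\cos(3x+\vartheta)].$$

This contributes $-\frac{19}{24}c^2S^2\cos2\vartheta$, while $j_3$ contributes $+\frac23c^2S^2\cos2\vartheta$. Hence

$$F_{vac}=c^2\Big[B_0+B_1\cos\vartheta+W\ln\frac c2-\frac{S^2}8\cos2\vartheta\Big], \tag{17}$$

$$B_0\mp B_1=\left(P^2\mp3PS+\tfrac52S^2\right)\ln(2\xi_{x,y}\lambda). \tag{18}$$

The density-independent numbers $\xi_x$ and $\xi_y$ characterize two-body $p$-wave scattering along and across the tilt direction. We assume that this scattering is not resonant.

For $\theta_0=0$, summing the partial amplitudes of Ref. [3] gives

$$\xi_x=\xi_y\equiv\xi=4\exp(3\gamma_E-3-2A_{sr}). \tag{19}$$

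Here $\gamma_E$ is Euler's constant and $A_{sr}$ is the short-range constant called $A$ in Ref. [3]. It vanishes for a pure $1/r^3$ repulsion.

### C. Checks

First, at $\beta\to0$ we have $F_{pp}\to0$, and both $F_{ph}$ and $u*u$ tend to $2(H-PS\cos2\phi)$. This reproduces $F(\mathbf p,\mathbf p)$ of Ref. [4] and confirms Eq. (6) at second order. The amplitude $A_2$ vanishes linearly in $\beta$.

Second, for $\theta_0=0$ the second-order term of the inverse compressibility is determined by

$$\langle2c^2(F_{ph}+F_{pp})\rangle=\frac34\Big(\ln\frac{\xi\lambda}{2}+\frac7{12}\Big)+3-\frac{15-4\mathsf G+21\zeta(3)/2}{\pi^2},$$

where $\mathsf G$ is Catalan's constant. For $A_{sr}=0$ this corresponds to a relative energy correction $\frac14\lambda^2\ln(1.426\lambda)$. Reference [3] gives $1.43$ for the constant.

Third, consider $X=F_{ph}+F_{pp}-F_{vac}$ and the corresponding single-particle energy $\Sigma$. Galilean invariance and scaling give $\partial_\phi\Sigma=-\langle X\sin2\beta\rangle$ and $4\Sigma=\langle2c^2X\rangle$. These relations are compatible only if

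$$\int_0^{\pi/2}(5c^2-6c^4)X_1\,d\beta=0,\qquad\int_0^{\pi/2}c\sin5\beta\;X_3\,d\beta=0 .$$

Equations (12) and (16) satisfy both conditions. In the first one, for example, the particle-hole term gives $-\pi/8-32/45\pi$ and the particle-particle term gives the opposite value.

## IV. Zero sound modes

### A. Dispersion equation

Equation (7) is a weak-binding problem. For $\theta_0=0$, in the angular momentum representation, it is a 1D Schrödinger equation whose potential has zero mean and an inverse-square tail. As in the theory of weakly bound 1D states [11], we treat a finite-rank part exactly.

Let $b(\chi)=\mathcal A(\chi,0)$ and write

$$\mathcal A(\chi,\chi')=b(\chi)+b(\chi')+R(\chi,\chi').$$

By Eq. (6), $b(0)=0$, and $R$ vanishes when either argument is zero. With $\mathcal G=(G^{-1}-R)^{-1}$, Eq. (7) becomes $w=\langle bw\rangle\,\mathcal G1+\langle w\rangle\,\mathcal Gb$. Projecting on $1$ and $b$ gives the exact condition

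$$(1-\langle\mathcal Gb\rangle)^2=\langle\mathcal G1\rangle\,\langle b\,\mathcal Gb\rangle . \tag{20}$$

We now expand $\mathcal G$ in $R$. The first-order kernel is Lipschitz continuous, so that $|b|\lesssim\lambda|\chi|$ and $|R|\lesssim\lambda\min(|\chi|,|\chi'|)$. Also, $G\lesssim(\chi^2+\kappa^2)^{-1}$. It follows that $|RG1|\lesssim\lambda|\chi|/\kappa$, and that $RG$ multiplies the norm $\sup|f(\chi)/\chi|$ by at most $O(\lambda\ln\kappa^{-1})$.

For $\kappa\sim\lambda^2$ the expansion therefore converges, and

$$\begin{aligned}
\langle\mathcal G1\rangle&=s_0/\kappa+\langle GRG\rangle+O(\lambda^2/\kappa),\\
\langle\mathcal Gb\rangle&=\langle Gb\rangle+O(\lambda^2),\\
\langle b\,\mathcal Gb\rangle&=\langle Gb^2\rangle+\langle bGRGb\rangle+O(\lambda^4),
\end{aligned}$$

with the remainders given up to powers of $\ln\lambda$. The second-order kernel has the same linear cusp and an integrable logarithmic singularity at $\mathbf p'=-\mathbf p$. It affects only these powers.

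A higher-order part $\delta\mathcal A$ shifts $\kappa$ by $\kappa^2\langle G\,\delta\mathcal A\,G\rangle$ to leading order. The function $\kappa G$ is a normalized peak of width $\kappa$, so this shift is $o(\lambda^3)$ by Eq. (6). This is why the third-order interaction function is not needed.

In the last line above we may replace $G$ by $G_0=1/(1-\cos\chi)$, with an error of order $\lambda^2\kappa$ up to logarithms. To lowest order, $\chi=2\beta$, $G_0=1/2c^2$, and

$$\mathcal A=2\lambda|\sin(\beta-\beta')|\,h(\beta+\beta'),\qquad h(\beta)=P+S\cos(2\beta+\alpha),\qquad\alpha=2\phi_k .$$

Thus $\langle G_0b^2\rangle\simeq2\lambda^2\langle h^2\rangle=2H\lambda^2$, which gives Eq. (1). Keeping the next order in Eq. (20), we find

$$\kappa=\langle G_0b^2\rangle+2H\lambda^2\big[2\langle Gb\rangle+\kappa\langle GRG\rangle\big]+\langle bG_0RG_0b\rangle+o(\lambda^3). \tag{21}$$

We write $\kappa=2H\lambda^2+\lambda^3K/\pi$ and calculate $K$ as a sum of three contributions.

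### B. Iteration of the first-order amplitude

Let $h_0=h(0)$. With $G\simeq1/(2c^2+\kappa^2/2)$ we have

$$\langle Gb\rangle=\frac{2\lambda}\pi\Big[h_0\ln\frac4\kappa-2S\cos\alpha\Big]. \tag{22}$$

The average $\langle GRG\rangle$ comes from angles of order $\kappa$. There $R=-2\lambda h_0\min(|\chi|,|\chi'|)$ for $\chi\chi'>0$, and $R=0$ otherwise. This gives

$$\kappa\langle GRG\rangle=-\frac{4\lambda h_0}{\pi^2}\int_0^\infty\operatorname{arccot}^2y\,dy=-\frac{4\lambda h_0}{\pi}\ln2 . \tag{23}$$

The last term of Eq. (21) is a double average over $0<\beta,\beta'<\pi$:

$$2\lambda^3\Big\langle hh'\Big[|\cot\beta-\cot\beta'|\,h(\beta+\beta')-\frac{h}{c'}-\frac{h'}{c}\Big]\Big\rangle ,$$

where primed quantities are taken at $\beta'$. To evaluate the parts separately we exclude intervals of length $\varepsilon$ at both ends and define

$$N_{mn}=\pi\langle|\cot\beta-\cot\beta'|\cos(2m\beta+2n\beta')\rangle .$$

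Elementary integration gives, with $\Lambda=-2\ln2\varepsilon$,

$$N_{00}=2\Lambda,\quad N_{10}=\Lambda-2,\quad N_{20}=\Lambda-3,\quad N_{1,-1}=-2,$$

and $N_{mn}=0$ for $mn>0$. Multiplied by $\pi$, the first part of the average is

$$P^3N_{00}+(2P^2S\cos\alpha+PS^2)N_{10}+\tfrac12PS^2N_{1,-1}+\tfrac14S^3(N_{00}+2N_{20})\cos\alpha .$$

The two subtractions together give $-4H[h_0\ln(2/\varepsilon)-2S\cos\alpha]$, and $\varepsilon$ cancels. Including Eqs. (22) and (23), we obtain

$$K_{\rm I}=8Hh_0\ln\frac1{2\kappa}-6PS^2-(8P^2S+3S^3)\cos\alpha . \tag{24}$$

### C. Deformation of the Fermi surface

Rescaling $p_x$ by $1+e_1$ and $p_y$ by $1-e_1$ preserves areas to first order and turns the Fermi line into the unit circle. The angular factor of $u$ acquires the addition

$$e_1\left(P\cos2\phi_q-\tfrac32S+\tfrac12S\cos4\phi_q\right),$$

which changes $\langle h^2\rangle$ by $-4e_1PS$. The velocity becomes radial, with magnitude $\mathbf v\cdot\mathbf p=\bar v(1+e\cos2\phi)$, where $e=e_1/4$. The direction of $\mathbf k$ changes by $O(\lambda)$, which does not matter because the leading term is isotropic.

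The maximum of $v_k$ is displaced from the direction of $\mathbf k$ by $-2e\sin\alpha$. Measuring the angle $x$ from this maximum, we find

$$\cos\chi=\cos x-2e\sin^2x\cos(x+\alpha),\qquad\rho(0)=(1-3e\cos\alpha)/\bar v .$$

The first-order amplitude then contributes to $\langle G_0b^2\rangle$ the amount

$$\frac{2\lambda^2}{\bar v^2}\Big\langle h^2(x/2)\big\{1-e[4\cos\alpha+2\cos(x+\alpha)+2\cos(2x+\alpha)]\big\}\Big\rangle-8\lambda^2e_1PS .$$

Using Eq. (4), we get

$$K_{\rm II}=-\tfrac{16}3P^3-\tfrac{184}{15}PS^2-\left(\tfrac{32}{15}P^2S+\tfrac43S^3\right)\cos\alpha . \tag{25}$$

### D. Second-order amplitude

The cross term in $\langle G_0b^2\rangle$ is $2\lambda^3\langle hA_2/c\rangle$, with $\vartheta=2\beta+\alpha$ and $h=P+S\cos\vartheta$. By the symmetry $\beta\to\pi-\beta$, each $\cos n\vartheta$ may be replaced by $\cos2n\beta\cos n\alpha$. We thus need the moments

$$m_i^n=\int_0^{\pi/2}(A_2-F_{vac})_i\,\frac{\cos2n\beta}{c}\,d\beta .$$

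The table lists the required integrals $\int_0^{\pi/2}f\cos2n\beta\,d\beta$. The rows containing $Y_i$ follow from one integration by parts, since $dY_i/d\beta=[j_i(\beta)+j_i(\pi-\beta)]/C$. The row for $\ell$ uses $\int_0^{\pi/2}L\,d\beta/c=\pi^2/4$.

| $f$ | $n=0$ | $n=1$ | $n=2$ | $n=3$ |
|---|---|---|---|---|
| $c$ | $1$ | $-\frac13$ | $-\frac1{15}$ | $-\frac1{35}$ |
| $c\ln(c/2)$ | $-1$ | $\frac19$ | $\frac{23}{225}$ | |
| $\ell/\pi$ | $\frac\pi4-\frac12$ | $\frac\pi4-\frac23$ | $\frac\pi4-\frac45$ | $\frac\pi4-\frac{82}{105}$ |
| $(1-2\delta C/\pi)/c$ | $2\ln2$ | $2\ln2-\frac32$ | $2\ln2-\frac{17}{12}$ | |
| $\delta\,cC$ | $\frac\pi8$ | $\frac\pi{32}$ | | |
| $cY_0/\pi$ | $\ln2-\frac12$ | $\frac56-\frac53\ln2$ | $\frac{29}{30}-\frac{17}{15}\ln2$ | |
| $cY_1/\pi$ | $\frac12\ln2-\frac14$ | $\frac12\ln2-\frac34$ | $\frac12\ln2-\frac1{12}$ | |
| $cY_2/\pi$ | $\frac32-3\ln2$ | $-\frac56-\frac13\ln2$ | | |
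| $cY_3/\pi$ | | $0$ | $-\frac2{15}$ | $\frac4{105}$ |

Equations (12), (13) and (16) now give

$$\begin{gathered}
m_0^0=2\ln2+\tfrac53-2\pi,\qquad m_0^1=\tfrac{22}3\ln2-\tfrac29-2\pi,\\
m_1^0=\tfrac{11}3-3\ln2,\qquad m_1^1=\tfrac{53}{36}-3\ln2,\qquad m_1^2=\tfrac{221}{180}-3\ln2,\\
m_2^0=10\ln2-\tfrac{14}3+2\pi,\qquad m_2^1=\tfrac{14}3\ln2-\tfrac{299}{36}+2\pi,\\
m_3^1=2\pi-\tfrac{13}2,\qquad m_3^2=2\pi-\tfrac{32}5,\qquad m_3^3=2\pi-\tfrac{676}{105}.
\end{gathered} \tag{26}$$

Adding the vacuum term (17), which supplies $K_B$ and the rational numbers below, we obtain

$$\begin{aligned}
K_{\rm III}={}&K_B+P^3(4m_0^0-4)+PS^2(4m_1^0+2m_2^0-16)\\
&+\big[P^2S(4m_0^1+8m_1^1+\tfrac{16}9)+S^3(2m_2^1+m_3^1+\tfrac{43}{36})\big]\cos\alpha\\
&+PS^2(4m_1^2+2m_3^2+\tfrac{97}{150})\cos2\alpha+S^3(m_3^3+\tfrac1{140})\cos3\alpha,
\end{aligned} \tag{27}$$

where

$$K_B=4PB_0+2SB_1-\tfrac43(SB_0+PB_1)\cos\alpha-\tfrac2{15}SB_1\cos2\alpha . \tag{28}$$

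### E. Sound velocity

We sum Eqs. (24), (25) and (27), put $\kappa=2H\lambda^2$ under the logarithm, and use $s_0=1+\kappa^2/2+O(\kappa^4)$. This gives our main result:

$$\boxed{\,s_0=1+2H^2\lambda^4+\frac{2H}{\pi}K\lambda^5+o(\lambda^5)\,} \tag{29}$$

with

$$\begin{aligned}
K={}&8H(P+S\cos2\phi_k)\ln\frac1{4H\lambda^2}+K_B+a_1P^3+a_2PS^2\\
&+(a_3P^2S+a_4S^3)\cos2\phi_k+a_5PS^2\cos4\phi_k+a_6S^3\cos6\phi_k .
\end{aligned} \tag{30}$$

The term $K_B$ is given by Eqs. (18) and (28), and

$$\begin{aligned}
a_1&=8\ln2-\tfrac83-8\pi\simeq-22.254, & a_2&=8\ln2-\tfrac{434}{15}+4\pi\simeq-10.822,\\
a_3&=\tfrac{16}3\ln2+\tfrac{38}{15}-8\pi\simeq-18.903, & a_4&=\tfrac{28}3\ln2-\tfrac{105}4+6\pi\simeq-0.931,\\
a_5&=-12\ln2-\tfrac{3259}{450}+4\pi\simeq-2.994, & a_6&=2\pi-\tfrac{2701}{420}\simeq-0.148 .
\end{aligned} \tag{31}$$

Short-range physics enters only through $\xi_x$ and $\xi_y$ in $K_B$. The coefficient of $\ln\lambda$ and the whole $\cos6\phi_k$ harmonic are universal. In particular,

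$$s_0(\phi_k=0)-s_0(\phi_k=\pi/2)=\frac{8}{3\pi}HS\,(32P^2+17S^2)\,\lambda^5\ln\frac1\lambda+O(\lambda^5). \tag{32}$$

The coefficient is positive for every nonzero tilt. The isotropy of Eq. (1) is therefore a property of the leading order only. At sufficiently weak coupling the mode lies farther above the continuum along the tilt direction than across it.

For $\theta_0=0$ we have $P=H=1$ and $S=0$, so that $K=-12\ln2\lambda+4\ln\xi+a_1$. With Eq. (19) this gives

$$s_0=1+2\lambda^4\Big[1-\frac{12}\pi\lambda\ln(\eta\lambda)+o(\lambda)\Big],\qquad
\eta=2^{-1/3}\exp\Big(\frac{2\pi}3+\frac{11}9-\gamma_E+\frac{2A_{sr}}3\Big). \tag{33}$$

For $A_{sr}=0$ one finds $\eta\simeq12.28$, which is Eq. (2).

## V. Damping of zero sound

We calculate the damping to leading order in $\lambda$, starting from $\omega\ll T\ll\kappa^2\epsilon_F$. We assume that the damping rate is much smaller than $\kappa^2\omega$. We also assume $\lambda\ln(\epsilon_F/T)\ll1$, so that the Born amplitude can be used.

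The collision integral is then a small perturbation of the symmetric eigenvalue problem (5). The frequency shift is its expectation value in the unperturbed mode $\zeta\propto[(\phi-\phi_k)^2+\kappa^2]^{-1}$. Writing $\omega=v_0k-i/2\tau$, we have

$$\frac1{2\tau}=\frac{\pi}{4T(2\pi)^4\int\zeta^2d\phi}\int\prod_{i=1}^4d^2p_i\;\delta(\Delta\mathbf p)\,\delta(\Delta\epsilon)\,|V|^2\,n_1n_2(1-n_3)(1-n_4)\,(\zeta_1+\zeta_2-\zeta_3-\zeta_4)^2 . \tag{34}$$

Here $V$ is the antisymmetrized Born amplitude, and the delta functions express momentum and energy conservation. The prefactor includes $1/2$ for identical final particles and $1/4$ from symmetrization.

The energy integrals give $2\pi^2T^3/3$. On the Fermi circle only head-on collisions, $(\phi,\phi+\pi)\to(\phi',\phi'+\pi)$, make the last factor nonzero [4,12]. Their Jacobian is $1/|\sin(\phi-\phi')|$. Putting $|V|=4\pi\lambda|M|$ and $\zeta_+(\phi)=\zeta(\phi)+\zeta(\phi+\pi)$, we obtain

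$$\frac1{2\tau}=\frac{\pi\lambda^2T^2}{6\int\zeta^2d\phi}\iint d\phi\,d\phi'\,\frac{M^2\,[\zeta_+(\phi)-\zeta_+(\phi')]^2}{|\sin(\phi-\phi')|}. \tag{35}$$

For $\phi=\phi_k$ and $\phi'=\phi_k+2\beta$, with $0<\beta<\pi/2$, the amplitude is $M=c\,h(\beta)-C\,h(\beta+\pi/2)$. The function $M^2$ has period $\pi$ in each of $\phi$ and $\phi'$. The Lorentzian profile of the mode obeys

$$\int[\zeta(\phi+y)-\zeta(\phi)]^2d\phi=\frac{2y^2}{y^2+4\kappa^2}\int\zeta^2d\phi .$$

For $\kappa\to0$, this factor acts on the logarithmic integral over $y=2\beta$ as a sharp cutoff at $|y|=2\kappa$. The double integral in Eq. (35) therefore equals $16D\int\zeta^2d\phi$, where

$$\begin{aligned}
D&=\frac12\int_\kappa^{\pi/2-\kappa}\frac{M^2}{cC}\,d\beta\\
&=(P-S\cos2\phi_k)^2\ln\frac1\kappa+2PS\cos2\phi_k-S^2\cos4\phi_k-\frac\pi2\Big(P^2-\frac{S^2}2\Big).
\end{aligned} \tag{36}$$

An arbitrary ratio $\hbar\omega/T$ is covered by Landau's factor $1+(\hbar\omega/2\pi T)^2$ [13]. Restoring the units, we arrive at

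$$\frac1\tau=\frac{8\pi}{3}\,\frac{\lambda^2D}{\hbar\epsilon_F}\left[T^2+\Big(\frac{\hbar\omega}{2\pi}\Big)^2\right]. \tag{37}$$

The result of Ref. [4] has $8\pi$ in place of $8\pi/3$, and $\ln(2/\kappa)$ in place of $\ln(1/\kappa)$. The factor of three arises as follows:

- Counting identical final states twice gives a factor of 2.
- Evaluating the collision term at $\phi=\phi_k$, instead of projecting it on the mode, gives another factor of 2. It also changes the constant under the logarithm.
- Taking the quasiparticle at the Fermi energy, instead of averaging over the thermal layer, gives a factor of 3/4.

## VI. Concluding remarks

Equations (29)–(31) give the separation of zero sound from the particle-hole continuum one order beyond Refs. [3,4], for every tilt and direction. They rest on Landau theory and on the sum rule (6). As in those papers, the result is for the ratio $v_0/v_*$. The continuum edge $v_*$ has not been calculated to the same order.

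The new term also shows where the weak-coupling theory can be trusted. For perpendicular dipoles with a pure $1/r^3$ repulsion, it changes $s_0-1$ by $+11\%$ at $\lambda=0.03$, by $-8\%$ at $\lambda=0.1$, and by $-69\%$ at $\lambda=0.2$. It equals the leading term in magnitude near $\lambda=0.24$. The value $\lambda\approx0.5$ used for experimental estimates in Ref. [4] is thus outside the range of both Eq. (1) and Eq. (29).

All our results refer to the limit of long wavelengths and low temperatures, above any superfluid transition. The recoil and the thermal spread of velocities must be small compared with the separation from the continuum, which requires $\hbar\omega,T\ll\kappa^2\epsilon_F$. In this regime the mode is narrow, and its collisional lifetime is, to logarithmic accuracy, three times longer than previously estimated.
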